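\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tB}{\mathsf{B}}
\newcommand{\tP}{\mathsf{P}}
\newcommand{\tE}{\mathsf{E}}
\newcommand{\tH}{\mathsf{H}}
\newcommand{\tQ}{\mathsf{Q}}
\newcommand{\tS}{\mathsf{S}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Anti-Sidorenko orientations of trees with at most one crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fox, Himwich, Mani and Zhou conjectured that every tree has an orientation whose density in any tournament is at most its density in a random tournament. Call a vertex of a tree a \textit{crossing} if its degree is even and at least four, and each of its branches contains a vertex of even degree. We prove the conjecture for all trees with at most one crossing. These include all trees of maximum degree three, all spiders, and all trees in which every vertex of even degree at least four is adjacent to a leaf. The orientation comes from a balancing argument for polynomials, which controls the first-order behavior of every branch in all tournaments at once.
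\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background}
Many problems in extremal combinatorics ask whether a random structure is extremal for the number of copies of a fixed pattern. The best known is Sidorenko's conjecture~\cite{Sid} that random graphs minimize the density of every bipartite graph, to which a counterexample was recently announced~\cite{OAI}. In tournaments, the random structure can also be a maximizer. For an oriented graph $D$ and a tournament $T$, let $t_D(T)$ be the proportion of maps $V(D)\to V(T)$ that are homomorphisms.

\begin{defn}
An oriented graph $D$ is \textit{tournament anti-Sidorenko} if $t_D(T)\le 2^{-e(D)}$ for every tournament $T$.
\end{defn}

Sah, Sawhney and Zhao~\cite{SSZ} proved that directed paths have this property, and Grzesik, Kr\'al', Lov\'asz and Volec~\cite{GKLV} determined which directed cycles do. Fox, Himwich, Mani and Zhou studied the property systematically and proposed the following.

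\begin{conj}[\cite{FHMZ}]\label{c:tree}
Every tree has a tournament anti-Sidorenko orientation.
\end{conj}

They proved it for trees with at most one vertex of even degree. He, Mani, Nie, Tung and Wei~\cite{HMNTW} proved it for caterpillars, and showed that a smallest counterexample cannot have two isomorphic branches at a vertex. Chen, Clemen and Noel~\cite{CCN} used entropy to handle spiders with three legs.

\subsection{Trees with at most one crossing}
The \textit{branches} of a tree $R$ at a vertex $v$ are the components of $R-v$. Degrees are always measured in $R$.

\begin{defn}
A vertex $v$ is a \textit{crossing} if its degree is even and at least four, and every branch at $v$ contains a vertex of even degree.
\end{defn}

\begin{thm}\label{t:main}
Every tree with at most one crossing has a tournament anti-Sidorenko orientation.
\end{thm}

Paths, caterpillars, three-legged spiders and trees with at most one vertex of even degree have no crossing, so Theorem~\ref{t:main} contains all of the families above. It puts no bound on the degrees, on the number of branch vertices or on the number of vertices of even degree. It does not settle Conjecture~\ref{c:tree}, since we cannot handle two or more crossings in general.

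\begin{cor}\label{c:families}
A tree has a tournament anti-Sidorenko orientation in each of the following cases.
\begin{enumerate}
\item All but at most one of its vertices of even degree at least four are adjacent to a leaf. This covers all spiders and all trees of maximum degree three.
\item It has at most seven vertices of even degree.
\item It has at most nineteen vertices.
\end{enumerate}
\end{cor}

\begin{proof}
A neighbor of a leaf is not a crossing, which gives (1). If there are two crossings, each has three branches avoiding the other, so there are at least eight vertices of even degree. This gives (2). In a smallest counterexample no vertex has two isomorphic branches~\cite[Theorem 1.3]{HMNTW}. The three branches at each crossing then have at least $2+3+4$ vertices in total, which gives (3).
\end{proof}

\subsection{Method}
Balancing in-degrees and out-degrees is not enough. Take a spider with $k$ legs of length one directed inward and $k$ legs of length two directed outward. At some vertices of a suitable tournament, one leg of each kind can be placed in more ways than the random count predicts. For large $k$ those vertices dominate. An orientation therefore has to cancel information from every depth, and it has to do so for all tournaments simultaneously.

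We expand around the random tournament, as in~\cite{GKLV,HMNTW}, and use the spectral measure of the score function, much as Chen and Lin~\cite{CL} do for paths. To first order, each rooted subtree is described by two polynomials that do not depend on the tournament. We choose the orientation so that these polynomials lie in $[0,1]$ at the top of the spectrum and are close to linear on average. We then bound the true rooted counts \textit{pointwise} by their first-order approximations. The accumulated error is a sum of local terms, and a discharging argument shows that it is negative.

\subsection*{Organization}
Section~\ref{s:prelim} collects the analytic tools. Section~\ref{s:reduce} simplifies the tree and Section~\ref{s:orient} orients it. We prove the pointwise bounds in Section~\ref{s:local} and complete the proof of Theorem~\ref{t:main} in Section~\ref{s:sum}. Section~\ref{s:conc} discusses what remains open.

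\section{Preliminaries}\label{s:prelim}
Fix a tournament $T$. We write $\EE$ for the average over $V(T)$ and $\|\cdot\|_2$ for the corresponding norm. Let $U(i,j)$ be $1$ if $i\to j$, $-1$ if $j\to i$, and $0$ if $i=j$. Put
\[
(Uf)(i)=\EE_j\, U(i,j)f(j),\qquad A^{\pm}f=\EE f\pm Uf,\qquad g=U1,\qquad \xi=0.406.
\]
The operator $U$ is skew-adjoint, and the kernels of $A^\pm$ take values in $[0,2]$. Also $|g|<1$, and $|Uf|\le\|f\|_2$ pointwise. For a real number $y$ we write $y_\pm=\max(\pm y,0)$.

\begin{lemma}\label{l:facts}
The following hold.
\begin{enumerate}
\item $\|Uf\|_2^2\le\xi\|f\|_2^2$ for all $f$.
\item $\EE\,(A^\pm)^k1\le1$ for all $k\ge0$.
\item $\EE(\pm g-y)_+\le(1-y)^2/4$ for $0\le y\le1$. Hence $\EE g_\pm\le1/4$ and $\EE g_\pm^2\le1/6$.
\item $e^y\le e^{y^2/6}(1+y+y^2/3)$ for all real $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
An antisymmetric kernel with values in $[-1,1]$ has operator norm at most $2/\pi$~\cite[Proposition 2.3]{GIKK}, and $4/\pi^2<\xi$. This is (1). By~\cite{SSZ}, an $n$-vertex tournament has at most $n(n/2)^k$ directed paths with $k$ edges. Applying this to large blowups of $T$, oriented randomly inside the parts, gives (2). If a vertex set $S$ has density $s$, the edges inside $S$ cancel and $|\EE g1_S|\le s(1-s)$. Maximizing $s(1-s-y)$ and then integrating over $y$ gives (3).

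Part (4) is an inequality of Delyon~\cite{Del}. With $\varphi=1+y+y^2/3$, the function $y-\log\varphi$ vanishes to second order at $0$ and has second derivative $(2\varphi-1)/(3\varphi^2)\le1/3$.
\end{proof}

Let $X=-U^2$. By the spectral theorem there is a nonnegative measure $\mu$ on $[0,\xi]$ with $\EE[g\cdot q(X)g]=\int q\,d\mu$ for all polynomials $q$. We write $\av{q}=\int q(x)\,d\mu(x)$ for any function $q$. Thus $\av1=\EE g^2\le1/3$. Skew-adjointness gives, for polynomials $a$ and $b$,
\begin{equation}\label{e:spec}
\EE\big[a(X)g+b(X)Ug\big]=-\av b,\qquad \|a(X)g+b(X)Ug\|_2^2=\av{a^2+xb^2}.
\end{equation}

\subsection*{Notation}
Our trees are rooted. In a formula about a vertex $v$, the index $c$ runs over the children of $v$. We let $\pi_v\in\{0,1\}$ be the parity of the number of children of $v$. From now on a \textit{leaf} is a vertex without children, and a \textit{stub} is a vertex whose only child is a leaf. All other vertices are \textit{essential}, and $n(v)$ is the number of essential children of $v$.

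\section{Reducing the tree}\label{s:reduce}
We encode an orientation by signs $\sigma_c$, where $\sigma_c=+$ if the edge from the parent of $c$ points to $c$. Define functions on $V(T)$ by
\[
m_c=A^{\sigma_c}f_c,\qquad f_v=\prod_c m_c,
\]
with one exception. If $v$ has exactly two children $c,c'$, we choose a weight $\lambda_v>0$ and use the larger function $f_v=\frac14(\lambda_vm_c+m_{c'}/\lambda_v)^2$. An orientation is \textit{good} if for every $T$ there are weights with $\EE f_{\mathrm{root}}\le1$. Since $2^{e(D)}t_D(T)\le\EE f_{\mathrm{root}}$, good orientations are tournament anti-Sidorenko.

The first operation below is the pruning step of~\cite{FHMZ,HMNTW}. The second uses a Cauchy--Schwarz step in the style of~\cite{SSZ}.

\begin{lemma}\label{l:ops}
Suppose that $R'$ is obtained from $R$ by one of the following operations at a vertex $v$.
\begin{enumerate}
\item Delete two children of $v$ that are both leaves or both stubs, with their descendants.
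\item If the children of $v$ are a leaf, a stub, and an essential vertex $c$ with exactly one child $w$, delete the first two (with the child of the stub) and give $c$ a new leaf child.
\end{enumerate}
If $R'$ has a good orientation, then so does $R$.
\end{lemma}

\begin{proof}
It suffices to orient $R$ so that $f_v$ is at most its value in $R'$. In (1), orient the two subtrees identically and join them to $v$ in opposite directions. They have the same function $f$, with $\EE f=1$. They contribute $1-(Uf)^2\le1$, or exactly $1$ (with $\lambda_v=1$) if $v$ has no other child.

In (2), let $c$ have sign $\sigma$ in $R'$ and let the new leaf have sign $\sigma'$. In $R'$ we have $f_c=\phi^2$, where $\phi=\frac12(\lambda(1+\sigma'g)+m_w/\lambda)$. In $R$, give $c$ and the stub the sign $\sigma$, the child of the stub the sign $\sigma'$, and the leaf the sign $-\sigma$. By AM--GM and Cauchy--Schwarz,
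\[
f_v\le(1-\sigma g)(A^\sigma\phi)^2\le(1-\sigma g)(1+\sigma g)A^\sigma(\phi^2)\le A^\sigma(\phi^2).\qedhere
\]
\end{proof}

\begin{defn}
A rooted tree is \textit{reduced} if its root has an even number of children and every essential vertex $v$ has one of the following types.
\begin{itemize}
\item[$\tB$:] The children of $v$ are a stub alone, or a stub and a leaf.
\item[$\tP$:] $v$ has exactly one child, which is essential.
\item[$\tE$:] $\pi_v=0$ and $n(v)\ge1$. If $n(v)=1$, then $v$ has exactly two children.
\item[$\tH$:] $\pi_v=1$, $n(v)\ge2$, and some child of $v$ is a leaf.
\item[$\tQ$:] The children of $v$ are a leaf, a stub, and an essential vertex $c$ with $\pi_c=0$.
\item[$\tS$:] The children of $v$ are a leaf, a stub, and a vertex of type $\tH$, $\tQ$ or $\tS$.
\end{itemize}
An essential vertex is \textit{thin} if its parent has type $\tP$ or $\tS$.
\end{defn}

\begin{prop}\label{p:reduced}
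Every reduced tree has a good orientation.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main} from Proposition~\ref{p:reduced}]
Trees with no vertex of even degree are covered by~\cite[Proposition 1.13]{FHMZ}. Otherwise, root the tree at a vertex of even degree, choosing the crossing if there is one. Let $v$ have an odd number, at least three, of children. Then $v$ has even degree and is not a crossing, so some branch at $v$ has only vertices of odd degree. This branch avoids the root, and all of its vertices have an even number of children. Deleting pairs of sibling leaves shrinks it to a leaf. We may thus assume that every such $v$ has a leaf child.

Now repeat the following for as long as it changes the tree. Either apply operation (2), or choose $v$ with $n(v)\le1$ and apply operation (1) at $v$ as often as possible. These steps preserve the assumption and the parity at the root, and they decrease the number of vertices. The final tree is reduced, so Lemma~\ref{l:ops} completes the proof.
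\end{proof}

For the rest of the proof, we fix a reduced tree with more than one vertex.

\section{Choosing the orientation}\label{s:orient}
The first-order approximation to $f_v$ is given by $F_v=1+\sum_c\sigma_cUF_c$. We will choose two signs $s_c,\tau_c$ for each non-root vertex so that, for every $v$,
\[
\sum_cs_c=\pi_v,\qquad \alpha_v:=\sum_c\tau_c\pi_c\in\{0,1\}.
\]
They determine an orientation from the top down. Put $\eta_{\mathrm{root}}=1$, and for a child $c$ of $v$ put $\sigma_c=\eta_vs_c$ and $\eta_c=\sigma_c\tau_c$. Define polynomials in $x$ by
\[
\beta_v=\sum_cs_cb_c,\qquad b_v=\alpha_v-x\sum_c\tau_c\beta_c.
\]
Both vanish when $v$ is not essential. Induction and~\eqref{e:spec} give
\begin{equation}\label{e:F}
F_v=1+\eta_v\big(\pi_v-X\beta_v(X)\big)g+b_v(X)Ug,\qquad \EE F_v=1-\av{b_v}.
\end{equation}
We want $b_v$ to be positive but not large. Put
\[
h_v=b_v(\xi),\qquad j_v=\beta_v(\xi),\qquad V_v=\sum_c\tau_cj_c,\qquad W_v=|V_v|,
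\]
so that $h_v=\alpha_v-\xi V_v$. The behavior away from $\xi$ is recorded by the polynomials
\[
\psi_v=\frac{b_v-h_v}{\xi-x},\qquad \theta_v=\sum_cs_c\psi_c,\qquad \Psi_v=\sum_c\tau_c\theta_c.
\]
They satisfy
\begin{equation}\label{e:defect}
\beta_v=j_v+(\xi-x)\theta_v,\qquad b_v=\alpha_v-xV_v-x(\xi-x)\Psi_v,\qquad \psi_v=V_v-x\Psi_v.
\end{equation}
We measure polynomials in the Hilbert norm $\|\sum q_ix^i\|^2=\sum q_i^2\xi^{2i}$.

\begin{lemma}\label{l:signs}
The signs can be chosen so that the following hold for every $v$.
\begin{enumerate}
\item $0\le j_v\le\max_ch_c$ (read as $0$ at a leaf) and $W_v\le\min(2,n(v))$. Moreover $V_v\le0$ if $\alpha_v=0$, and $V_v\ge0$ if $\alpha_v=1$. In particular $h_v,j_v\in[0,1]$.
\item $\|\theta_v\|^2\le\min(2,n(v))\sum_c\|\psi_c\|^2$ and $\|\Psi_v\|^2\le\min(2,n(v))\sum_c\|\theta_c\|^2$.
\item In type $\tH$, some leaf child has $s=+$. In types $\tQ$ and $\tS$, only the leaf child has $s=-$. In types $\tB$, $\tQ$ and $\tS$, the stub has $\tau=+$.
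\end{enumerate}
\end{lemma}

\begin{proof}
We work upward, choosing at $v$ the signs of its children.

Suppose that $n(v)\le1$. Give the essential child $c$, if any, the sign $s_c=+$, and choose the other signs $s$ as required. Give the stub, if any, $\tau=+$. If $\pi_c=1$, take $\tau_c=-$ when there is a stub and $\tau_c=+$ otherwise. If $\pi_c=0$, choose $\tau_c$ to give $V_v$ the correct sign. All claims follow, since only $c$ contributes to the sums involved.

Suppose that $n(v)\ge2$. For each of $s$ and $\tau$, we split the children into blocks of size at most two and prescribe the relative signs within blocks. We fix the overall sign of at most one block and choose the others independently at random. The expected squared norm of the signed sum is then the sum of the squared norms of the blocks. Hence some outcome satisfies (2), and it remains to arrange (1) for all outcomes. To \textit{pair} a list of numbers means to sort it and form consecutive pairs with opposite signs. The resulting signed sum has absolute value at most the range of the list.

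For $s$, set aside a leaf with sign $+$ if $v$ has type $\tH$, and pair the remaining values $h_c$. If $j_v<0$, reverse all the pairs. This does not change $\|\theta_v\|$.

For $\tau$, let $y_1\le\dots\le y_k$ be the values $j_c$ with $\pi_c=1$. Let $z_1\ge z_2\ge\cdots$ be the values with $\pi_c=0$, padded with zeros as needed. If $k$ is even, pair both lists. Then $W_v\le2$, and we reverse all signs if $V_v>0$. If $k$ is odd, put
\[
y=y_1-y_2+\dots+y_k\in[0,1],\qquad z=z_1-z_2+z_3-\cdots\ge0.
\]
If $z\le y$, fix the block $+y_k$ and pair what remains of each list. Then
\[
0\le y-z\le V_v\le 2y_k-y+z\le2.
\]
If $z>y$, fix the block $+y_1+z_1$ and pair what remains of each list. Then
\[
0\le2y_1-y+z\le V_v\le y+2z_1-z\le2.\qedhere
\]
\end{proof}

We use this orientation, which does not depend on $T$. Note that $\alpha_v=1$ in types $\tB$ and $\tQ$, that $\alpha_v=0$ in type $\tS$, and that $b_v=1$ in type $\tB$.

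\section{Pointwise bounds}\label{s:local}
Each essential vertex incurs a multiplicative error $M_v$ and an additive error $N_v$. These are the following functions of $x$, $b=b_v(x)$ and $\beta=\beta_v(x)$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
\text{type}&M_v&N_v\\\hline
\tB&0&x/2\\
\tP&0.14\,\alpha_v&0\\
\tE&\frac16(b^2+x\beta^2)&\frac23x(b^2+x\beta^2)\\
\tH&\frac16(b^2+x\beta^2)&\frac{27}{14}\big((\frac13-x\beta)^2+xb^2\big)\\
\tQ&\frac16((b-1)^2+x\beta^2)&\frac{27}{14}\big((\frac13-x\beta)^2+x(b-\frac23)^2\big)\\
\tS&0&\frac5{12}b^2
\end{array}
\]
Let $\Phi(y)=\max(y/2,2y)$ and $\Lambda(b)=(x^2+\frac5{12}x)b^2+(\frac1{24}b^2-\frac13b)_+$. The \textit{cost} of $v$ is
\[
G_v=\begin{cases}
M_v+N_v-b&\text{if $v$ is not thin,}\\
-0.64(1-x/2)&\text{if $v$ is thin of type $\tB$,}\\
M_v+\Phi(N_v-b)&\text{if $v$ is thin of type $\tP$ or $\tE$,}\\
M_v+\Phi(N_v-b)+\Lambda(b)&\text{if $v$ is thin of type $\tH$, $\tQ$ or $\tS$.}
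\end{cases}
\]

\begin{prop}\label{p:cost}
For every $T$ there are weights with $\EE f_{\mathrm{root}}\le\exp\av{\sum_vG_v}$, where the sum is over the essential vertices.
\end{prop}

A \textit{certificate} for $v$ is a pair $(z_v,\Gamma_v)$ such that $f_v\le e^{z_v}(F_v+r_v)$ for some function $r_v\ge0$ with $2\EE r_v\le\Gamma_v$. We write $\gamma_v=\Gamma_v-\av{b_v}$. Leaves and stubs have the certificate $(0,0)$.

\begin{lemma}\label{l:message}
If $c$ has a certificate, then $m_c\le e^{z_c}(1+\sigma_cUF_c+\gamma_c)$. If also $\gamma_c\le0$, then $m_c\le e^{z_c+\gamma_c/2}(1+\sigma_cUF_c)$.
\end{lemma}

\begin{proof}
The first bound follows from~\eqref{e:F} and $A^\pm r_c\le2\EE r_c$. For the second, put $m=e^{-z_c}m_c$ and $\gamma=\gamma_c$. We have $0\le m\le2\EE(F_c+r_c)\le2+2\gamma$. Hence $m\le\frac{2+2\gamma}{2+\gamma}(m-\gamma)\le e^{\gamma/2}(m-\gamma)$, and we apply the first bound.
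\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:cost}]
Until the last step, we take $M_v=0$ in type $\tP$ and give thin vertices of type $\tB$ the cost $\Phi(x/2-1)$. Let $\Sigma_v$ be the sum of $\av{G_w}$ over the essential vertices $w$ strictly below $v$. We construct certificates with $\Gamma_v=\av{N_v}+K_v$, where $K_v\ge0$ and
\begin{equation}\label{e:inv}
z_v+K_v\le\Sigma_v\quad\text{in type }\tP,\qquad z_v+2K_v\le\Sigma_v+\av{M_v}\quad\text{in the other types.}
\end{equation}
In type $\tP$ we also ensure that
\begin{equation}\label{e:strong}
2\EE\,(A^{\eta_v})^kr_v\le K_v\quad\text{for all }k\ge0.
\end{equation}
If $c$ is not thin, then~\eqref{e:inv} gives $z_c+\gamma_c\le\Sigma_c+\av{G_c}$. At the root this proves the proposition, since $\EE f_c\le e^{z_c}(1+\gamma_c)$. If $c$ is not of type $\tP$, then~\eqref{e:inv} and the sublinearity of $\Phi$ give
\begin{equation}\label{e:thin}
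z_c+\Phi(\gamma_c)\le\Sigma_c+\av{M_c+\Phi(N_c-b_c)}.
\end{equation}
When treating $v$, we may assume that $\eta_v=1$ by reversing both the tournament and the orientation.

\smallskip\noindent\textit{Type $\tB$.} Either $f_v=F_v$, or $f_v=(1+Ug/2)^2=F_v+(Ug)^2/4$ with $\lambda_v=1$. Take $z_v=K_v=0$.

\smallskip\noindent\textit{Type $\tE$.} Let $y=F_v-1=U\nu$, where $\nu=b_v(X)g+\beta_v(X)Ug$. Lemma~\ref{l:message} gives $f_v\le e^{\Sigma_v+y}$. If $v$ has two children, we get this by choosing $\lambda_v$ to equalize the two factors $e^{z_c}$. By~\eqref{e:spec}, we have $y^2\le\av{b_v^2+x\beta_v^2}$ and $\EE y^2=\av{x(b_v^2+x\beta_v^2)}$. Lemma~\ref{l:facts}(4) now gives a certificate with $r_v=y^2/3$ and $K_v=0$.

\smallskip\noindent\textit{Types $\tH$ and $\tQ$.} We keep one factor $m_c=1+a\in[0,2]$ exactly. In type $\tH$ it is that of a leaf with $s=+$, so $a=g$. In type $\tQ$ it is that of the stub, so $a=g+Ug$. Then $f_v\le e^{\Sigma_v}(1+a)e^y$ with $y=F_v-1-a=U\nu$. Here $\nu$ is as above, with $b_v-1$ in place of $b_v$ in type $\tQ$. Apply Lemma~\ref{l:facts}(4) and
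\[
(1+a)(1+y+\tfrac13y^2)\le F_v+ay+\tfrac23y^2\le F_v+\tfrac{27}{28}(y+\tfrac13a)^2.
\]
The difference in the last step is $(5y-3a)^2/84$. By~\eqref{e:spec}, we obtain a certificate with $K_v=0$.

\smallskip\noindent\textit{Type $\tP$.} Let $c$ be the child, so that $f_v=m_c$ and $F_v=1+UF_c$. If $\gamma_c\le0$, take $z_v=z_c+\gamma_c/2$, $r_v=0$ and $K_v=0$. If $\gamma_c>0$, take $z_v=z_c$ and
\[
(r_v,K_v)=\begin{cases}
(\gamma_c,\ 2\gamma_c)&\text{if $c$ is not of type $\tP$,}\\
\big((\gamma_c/K_c)A^+r_c,\ \gamma_c\big)&\text{if $c$ is of type $\tP$ and $\av{b_c}\ge0$,}\\
\big(A^+r_c-\av{b_c},\ K_c-2\av{b_c}\big)&\text{if $c$ is of type $\tP$ and $\av{b_c}<0$.}
\end{cases}
\]
The last two choices are valid because $f_v\le e^{z_c}(F_v+A^+r_c-\av{b_c})$ and $A^+r_c\le K_c$. In those cases $\eta_c=1$, so~\eqref{e:strong} follows from induction and Lemma~\ref{l:facts}(2). If $c$ has type $\tP$, then $z_v+K_v\le z_c+K_c+\Phi(-\av{b_c})$. Otherwise $z_v+K_v=z_c+\Phi(\gamma_c)$, and~\eqref{e:thin} applies. Both give~\eqref{e:inv}.

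\smallskip\noindent\textit{Type $\tS$.} Let $c$ be the essential child. Put
\[
t=1+g,\quad \nu=F_c+g-1=b_v(X)g+b_c(X)Ug,\quad L=\|\nu\|_2,\quad \zeta=\av{b_c},\quad y=U\nu,\quad y_0=y+\zeta g.
\]
Then $F_v=t+y$. We have $y_0=U(\nu-\EE\nu)$, and row $i$ of $U$ has variance at most $1-g(i)^2$. Hence $y_0^2\le(1-g^2)L^2$. For real $w$,
\[
(1-g)(t+w/2)^2-t-w=\tfrac14(1-g)w^2-g^2(t+w)\le\frac{w^2}{4t}.
\]
It follows that
\begin{equation}\label{e:S}
(1-g)(t+w/2)^2\le t+w+r(w),\qquad r(w):=\tfrac14w^2+\tfrac14g_-(1+g_-)L^2,
\end{equation}
at every point where $g\ge0$, or $w^2\le(1-g^2)L^2$, or $0\le w\le L$. Thus~\eqref{e:S} holds for $w=y_0$. It also holds for $w=y$ if $\zeta\ge0$, since then $y_0\le y\le L$ wherever $g<0$. By Lemma~\ref{l:facts}(1) and (3), and since $x(\xi-x)\le1/24$,
\[
2\EE r(y)\le\av{N_v}+K_0,\qquad 2\EE r(y_0)\le\av{N_v}+K_0+\tfrac1{48}\av{b_c^2},\qquad K_0:=\tfrac12\av{(x^2+\tfrac5{12}x)b_c^2}.
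\]
We apply Lemma~\ref{l:message} to $c$, and then AM--GM to the factors of $c$ and the stub.

If $\gamma_c\le0$, then $\zeta\ge0$ and $f_v\le e^{z_c+\gamma_c/2}(1-g)(t+y/2)^2$. Take $z_v=z_c+\gamma_c/2$ and $K_v=K_0$.

If $\gamma_c>0$, then $f_v\le e^{z_c}(1-g)(t+y/2+\gamma_c/2)^2$, and we take $z_v=z_c+\gamma_c$. When $\zeta\ge0$, Cauchy--Schwarz bounds the square by $(1+\gamma_c)((t+y/2)^2+\gamma_c/4)$. So we may take $K_v=K_0+\gamma_c/2$. When $\zeta<0$, we have $y+\gamma_c=y_0+|\zeta|t+\Gamma_c$, and the square is at most
\[
(1+\gamma_c)\big((t+y_0/2)^2+|\zeta|t^2/4+\Gamma_c/4\big).
\]
Since $t+y_0=F_v-|\zeta|g$ and $(1-g)t^2-4g\le1-3g$, we may take
\[
r_v=r(y_0)+\tfrac14(1-g)\Gamma_c+\tfrac14|\zeta|(1-3g)_+.
\]
Lemma~\ref{l:facts}(3) gives $\EE(1-3g)_+\le4/3$, so $K_v=K_0+\gamma_c/2+\av{b_c^2/48-b_c/6}$ suffices. In all three cases $z_v+2K_v\le z_c+\Phi(\gamma_c)+\av{\Lambda(b_c)}$, and~\eqref{e:thin} gives~\eqref{e:inv}.

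\smallskip\noindent\textit{Thin vertices of type $\tB$.} Let $c$ be such a vertex. Its parent $v$ has type $\tP$, and we must lower the cost of $c$ by $0.14(1-x/2)$. Suppose that $\alpha_v=1$ or that $v$ is thin. Then $v$ or its parent has type $\tP$ and $\alpha=1$, and $c$ is the only vertex of type $\tB$ below it. The unused term $M=0.14$ of that vertex pays for the change.

Otherwise $c$ has two children and~\eqref{e:strong} is not needed at $v$. We improve the certificate of $v$. Here $F_v=1+y$ with $y=(1-X)U1$. So $\EE y=0$ and $\EE y^2\le\max_{[0,1]} x(1-x)^2=4/27=:a$. Put $\epsilon=\av{1-x/2}/(1+a)\le0.3$. By Lemma~\ref{l:message},
\[
f_v\le F_v-(1+a)\epsilon=(1-\epsilon)F_v+\epsilon(y-a),
\]
and $2\EE(y-a)_+\le\sqrt{a+a^2}-a<0.265$. We obtain a certificate with
\[
z_v+K_v=\log(1-\epsilon)+\frac{0.265\,\epsilon}{1-\epsilon}\le-0.735\,\epsilon\le-0.64\av{1-x/2}.\qedhere
\]
\end{proof}

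\section{Adding up the costs}\label{s:sum}
Fix $x\in[0,\xi]$. By Proposition~\ref{p:cost}, it remains to prove that $\sum_vG_v\le0$, a statement that no longer involves the tournament. Put
\[
p=x(\xi-x),\qquad u=1-x/\xi,\qquad \kappa=\tfrac16x+\tfrac43x^2,\qquad k=\tfrac5{12}+\tfrac{15}4x^2.
\]
Note that $k\ge\frac16+\frac{27}{14}x$. Let $\bar b_v=\alpha_v-xV_v\in[0,1]$, and let $\bar G_v$ be the cost of $v$ evaluated at $b=\bar b_v$ and $\beta=0$. If $v$ is thin, put $\omega_v=1$ and $\rho_v=0$. Otherwise put $\omega_v=2$ and
\[
\rho_v=\max\big\{\tfrac{18}7xu\alpha_v,\ \kappa(h_v^2+2u\alpha_v)\big\}\le0.29.
\]

\subsection{Replacing the polynomials by their linear parts}

\begin{lemma}\label{l:perturb}
We have
\[
\sum_vG_v\le\sum_v\Big(\bar G_v+\rho_v+\frac{2.4\,p}{1-x}W_v+\big(\tfrac12+4x^2\big)p\,\omega_vW_v^2\Big).
\]
\end{lemma}

\begin{proof}
Let $\bar\beta_v$ be the point of $[0,j_v]$ nearest to $\beta_v(x)$. Put $d_v=b_v-\bar b_v$ and $\delta_v=\beta_v-\bar\beta_v$. Since $\bar b_c=u\alpha_c+(1-u)h_c$, we get from~\eqref{e:defect} that
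\begin{equation}\label{e:d}
|d_v|=p|\Psi_v|,\qquad|\delta_v|\le(\xi-x)|\theta_v|,\qquad|\delta_v|\le|\beta_v-(1-u)j_v|\le\sum_c(u\alpha_c+|d_c|).
\end{equation}
In type $\tB$ we have $G_v=\bar G_v$. In the other types we expand $G_v$ at $(\bar b_v,\bar\beta_v)$, using $\Phi(y+y')\le\Phi(y)+2y'_+$. The second summand of $\Lambda$ is at most $d_v^2/24+(d_v)_-/3$. In type $\tQ$, where $\bar b_v\ge1-x>1/2$, we bound it instead by $d_v^2/24+d_v^2/6$.

\smallskip\noindent\textit{Terms linear in $d_v$.} At the base point, $\partial_bM_v\le1/3$ and $\partial_bN_v\le1.57$, and the first summand of $\Lambda$ has derivative in $[0,0.67]$. Both $\partial_bM_v$ and $\partial_bN_v$ are nonnegative, except that in type $\tQ$ we only have $\partial_bM_v\ge-0.136$ and $\partial_bN_v\ge-0.114$. So these terms total at most $2.4|d_v|$ if $v$ is thin, and at most $1.3|d_v|$ otherwise.

\smallskip\noindent\textit{Terms in $\bar\beta_v$ and terms linear in $\delta_v$.} These occur only in types $\tE$, $\tH$ and $\tQ$, whose children are not thin. Moving $\beta$ from $0$ to $\bar\beta_v$ raises the cost by at most $\kappa\bar\beta_v^2\le\kappa\sum_ch_c^2$, since $|\frac13-x\bar\beta_v|\le\frac13$. If $\delta_v\ge0$, the linear term is at most $2\kappa\delta_v$. If $\delta_v<0$, then $\bar\beta_v=0$ and the linear term is at most $\frac{18}7x|\delta_v|$. By~\eqref{e:d}, the total in either case is at most $\sum_c(\rho_c+1.1|d_c|)$.

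Altogether, each $|d_v|$ has coefficient at most $2.4$. Now $|\Psi_v|\le\sum_w(W_w+x|\Psi_w|)$, where $w$ runs over the grandchildren of $v$. Summing over $v$ gives $\sum_v|d_v|\le\frac p{1-x}\sum_vW_v$.

\smallskip\noindent\textit{Quadratic terms.} These are at most $k(d_v^2+x\delta_v^2)$ if $v$ is not thin, and at most $k(3d_v^2+1.9x\delta_v^2)$ if it is. Let $Y=\sum_v\|\theta_v\|^2$ and $Z=\sum_v\|\Psi_v\|^2$, and let $Y',Z'$ be the same sums over thin vertices. A thin vertex is the only essential child of its parent, and $\|\psi_v\|^2=W_v^2+\xi^2\|\Psi_v\|^2$. So Lemma~\ref{l:signs}(2) gives
\[
Y\le\sum_v\omega_vW_v^2+\xi^2(2Z-Z'),\qquad Z\le2Y-Y'.
\]
Hence $(1-4\xi^2)Y+2\xi^2Y'+\xi^2Z'\le\sum_v\omega_vW_v^2$, which implies $Y+0.9Y'+0.45Z'\le2.94\sum_v\omega_vW_v^2$. By Cauchy--Schwarz, every polynomial $q$ satisfies $(\xi-x)^2q(x)^2\le\xi^2\frac{\xi-x}{\xi+x}\|q\|^2$. By~\eqref{e:d}, the quadratic terms therefore total at most
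\[
\frac{\xi^2kp}{\xi+x}\big(x(Z+2Z')+Y+0.9Y'\big)\le\frac{2.94\,\xi^2k(1+2x)}{\xi+x}\,p\sum_v\omega_vW_v^2.
\]
Finally, $(\xi+x)(\frac12+4x^2)-2.94\,\xi^2k(1+2x)\ge0.09x-0.2x^2\ge0$.
\end{proof}

\subsection{Discharging}

\begin{proof}[Proof of Proposition~\ref{p:reduced}]
By Lemma~\ref{l:signs}(1), $W_v$ is at most the sum of $h_w$ over the grandchildren $w$ of $v$. We may thus add the nonnegative quantity $3p\sum_v(h_v-W_v)$ to the bound in Lemma~\ref{l:perturb}. Using $2.4/(1-x)\le2.4+2.4x+4.1x^2$, we obtain $\sum_vG_v\le\sum_vJ_v$, where
\begin{equation}\label{e:J}
J_v=\bar G_v+\rho_v+p\Big(3\alpha_v+(0.618-2.436\,\alpha_v+2.4x+4.1x^2)W_v+\omega_v\big(\tfrac12+4x^2\big)W_v^2\Big).
\end{equation}
Let $C=0.64-0.33x-3p$, so that $C\ge0.44$. We claim that every essential vertex satisfies
\begin{equation}\label{e:claim}
J_v\le(n(v)-1)C.
\end{equation}
The essential vertices form a tree, so $\sum_v(n(v)-1)=-1$. The claim thus gives $\sum_vG_v<0$, and Proposition~\ref{p:cost} shows that the orientation is good.

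If $n(v)=0$, then $v$ has type $\tB$ and $W_v=0$. So $J_v\le\max(-0.64+0.32x,\,-0.71+0.5x)+3p\le-C$.

It remains to show that $J_v\le0$ if $n(v)=1$, and that $J_v\le C$ if $n(v)\ge2$. In the second case it is enough to treat type $\tH$, since its formula for $\bar G_v$ dominates that of type $\tE$. The pair $(\bar b_v,h_v)$ equals $(xW_v,\xi W_v)$ if $\alpha_v=0$, and $(1-xW_v,1-\xi W_v)$ if $\alpha_v=1$. Hence $J_v$ is a convex function of $W_v$, and we need only consider $W_v=0$ and $W_v=\min(2,n(v))$. In each resulting case, \eqref{e:J} is a polynomial in $x$ of degree at most four, or the maximum of two such polynomials. The table gives upper bounds for $J_v$ on $[0,\xi]$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c|c}
n(v)&\text{type}&\alpha_v&W_v&\text{thin}&\text{not thin}\\\hline
1&\tP,\tE,\tS&0&0&0&0\\
1&\tP,\tE,\tS&0&1&-0.02x\ \text{(a)}&-0.2x\\
1&\tP,\tE&1&0,1&-0.09&-0.09\\
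1&\tQ&1&0&-0.01\ \text{(b)}&-0.2\\
1&\tQ&1&1&-0.01\ \text{(c)}&-0.03\\\hline
\ge2&\tH&0&0&3/7&3/14\\
\ge2&\tH&0&2&3/7&0.33\\
\ge2&\tH&1&0&C-0.006\ \text{(d)}&C-0.05\\
\ge2&\tH&1&2&0.18&0.42\ \text{(e)}
\end{array}
\]
We write out the marked cases, rounding coefficients upward. Type $\tS$ is the worst in (a), and in (e) we show the first term in the maximum defining $\rho_v$.
\begin{align*}
\text{(a)}&& J_v&\le x(-0.046+0.065x+1.31x^2-7.1x^3),\\
\text{(b)}&& J_v&\le-0.392+1.742x-2x^2,\\
\text{(c)}&& J_v&\le-0.392+1.707x-1.017x^2+0.27x^3-7.1x^4,\\
\text{(d)}&& J_v-C&\le-0.866+4.147x-5x^2,\\
\text{(e)}&& J_v&\le-0.619+7.2x-14.79x^2+19.24x^3-40.2x^4.
\end{align*}
The cubic in (a) has its maximum, below $-0.03$, near $x=0.14$. The polynomials in (b) and (d) increase on $[0,\xi]$. Those in (c) and (e) are concave, with maxima below $-0.013$ and $0.413$, near $x=0.34$ and $x=0.28$. The second term defining $\rho_v$ is the larger one in (e) only when $x>0.39$, and there $J_v<0.2$. Since $C\ge0.44>3/7$, the table proves~\eqref{e:claim}.
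\end{proof}

\section{Concluding remarks}\label{s:conc}
We used the hypothesis on crossings only to supply a leaf child at each vertex with an odd number, at least three, of children. At such a vertex the approximation $F_v$ can vanish. The exact factor $1+g$ of the leaf lets us bound $f_v$ with a small additive error there. The leaf also fixes the parity in Lemma~\ref{l:signs}, so that the other children can be balanced in blocks of two. This matters because squared norms are multiplied by $4\xi^2<1$ over two levels of the tree, whereas blocks of three would give $9\xi^2>1$. The simplest case of Conjecture~\ref{c:tree} that our argument leaves open is the following.

\begin{qn}
Does every tree of maximum degree four have a tournament anti-Sidorenko orientation?
\end{qn}

Our bounds discard most of the factor, roughly $1-g^2$, contributed by two children with opposite signs. This saving is not uniform over the tournament, and a pointwise argument cannot use it directly. Recovering part of it might pay for the crossings, and might also give a quantitative form of the conjecture.

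\begin{qn}
Are there constants $c,k_0>0$ such that every tree with $k\ge k_0$ vertices of degree at least two has an orientation $D$ with $t_D(T)\le2^{-e(D)}\exp(-ck\,\EE g^2)$ for all tournaments $T$?
\end{qn}

\end{document}
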